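\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\gle}{\preccurlyeq}

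\begin{document}

\title[Round Complexity up to Orbit Equivalence]{Round Complexity of Branching Subset Currents up to Orbit Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{round complexity} of a subset lamination on a free group counts the patterns of radius $n$ in the convex hulls of its leaves. Kapovich showed that its growth type does not depend on the marking. We study what survives when a change of marking is replaced by an arbitrary measurable orbit equivalence of a carried current. For nonatomic ergodic geodesic currents, Dye's theorem reduces every growth type to the linear one.

For branching currents the answer is different. Every growth type from exponential to doubly exponential, subject to a mild regularity condition, is realized by a support-uniquely ergodic current whose complexity cannot be lowered by any orbit equivalence. Below exponential growth there is a collapse. A nonatomic ergodic current has a model of subexponential complexity if and only if it is orbit equivalent to a profinite action, and it then has uniquely ergodic models below every superlinear scale. Thus the least complexity in an orbit equivalence class, when it exists, is bounded, linear, or at least exponential.

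We obtain a numerical invariant of stable orbit equivalence whose range is exactly $\{0\}\cup[1,\infty]$. Every value is attained by a free action of each nonabelian free group of finite rank. For a natural family of algebraic actions the invariant equals the Gelfand--Kirillov dimension of the underlying algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Subset currents were introduced by Kapovich and Nagnibeda~\cite{KN13} as an extension of Bonahon's geodesic currents~\cite{Bon88} in which finitely generated subgroups take the place of closed curves. The surface theory is due to Sasaki~\cite{Sas22}. A subset current on the free group $F_N$ is an invariant locally finite measure on the space $\calH(\partial F_N)$ of closed boundary sets with at least two points. Its support is a \emph{subset lamination}, and the convex hulls of the leaves are subtrees of the Cayley tree. For a geodesic current these subtrees are lines. A lamination is \emph{genuinely branching} if none of them is a line.

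Kapovich~\cite{Kap26} recently constructed genuinely branching currents that are \emph{support-uniquely ergodic}, meaning that the support carries only one current up to scale. He also studied what the \emph{round complexity} $R_L(n)$, the number of radius-$n$ patterns of a lamination $L$, says about the currents carried by $L$. For minimal $L$, linear complexity makes the cone of carried currents finite-dimensional, whereas every metrizable Choquet simplex occurs below every superlinear scale. He proved as well that the growth type of $R_L$ is independent of the marking. Growth types are compared by the relation
\[
 f\gle g\quad\Longleftrightarrow\quad f(n)\le C\,g(Cn)\ \text{ for some integer $C\ge1$ and all $n\ge1$},
\]
and $f\simeq g$ means $f\gle g\gle f$.

A superlinear upper bound on $R_L$ therefore says nothing about how many currents $L$ carries. We show that it says a great deal about each individual current, even when all the geometry has been forgotten.

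Call two ergodic currents \emph{orbit equivalent} if their orbit relations are isomorphic on sets of positive measure; see Definition~\ref{def:oe}. An automorphism of $F_N$ gives such an equivalence, but a general one is merely measurable and satisfies no integrability condition. Call an ergodic current $\mu$ \emph{incompressible} if
\[
 R_{\supp(\mu)}\gle R_{L'}
\]
for every lamination $L'$, on any free group of finite rank, that carries an ergodic current orbit equivalent to $\mu$.

One might expect incompressible currents to be scarce. By Dye's theorem~\cite{Dye59}, all nonatomic ergodic geodesic currents are orbit equivalent, so each has a model of linear complexity. Bernoulli shifts over $F_N$ are orbit equivalent regardless of their entropy~\cite{Bow11}. Invariance theorems for entropy have required a quantitative restriction on the equivalence~\cite{Aus16,KL21} or a superrigidity property of the group~\cite{BT22}.

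Say that a nondecreasing function $f:\N\to[1,\infty)$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 2^nf(n)\gle f(n)\gle 2^{2^n}.
\end{equation}
Examples are $2^{n^\alpha}$ for real $\alpha\ge1$, $n!$, and $2^{2^n}$. We begin with a rigidity theorem.

\begin{mainthm}[Rigidity of complexity]\label{main:rigid}
Let $N\ge2$ and let $f$ be admissible. There is a support-uniquely ergodic subset current $\mu$ on $F_N$, with minimal genuinely branching support $L$, such that:
\begin{enumerate}[(a)]
\item Every leaf of $L$ is a Cantor set with trivial stabilizer in $F_N$.
\item $R_L\simeq f$.
\item Let $L'$ be a subset lamination on a free group of finite rank. If some countable-to-one Borel map from a set of positive $\mu$-measure to $L'$ sends orbits into orbits, then
\[
 f\gle R_{L'}.
\]
\end{enumerate}
In particular $\mu$ is incompressible, and its orbit equivalence class determines the growth type of $f$.
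\end{mainthm}

The proof is completed in Subsection~\ref{subsec:free}. Part~(c) involves no measure on $L'$, so it also obstructs Borel reductions and embeddings as a subrelation.

Below exponential growth the opposite happens. By a \emph{profinite action} we mean a level-transitive action on a locally finite rooted tree, considered on the boundary with the uniform measure.

\begin{mainthm}[Collapse below exponential growth]\label{main:collapse}
Let $\mu$ be a nonatomic ergodic subset current on $F_N$, where $N\ge2$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\mu$ is orbit equivalent to an ergodic current carried by a lamination $L$, on some free group of finite rank, with
\[
 \liminf_{n\to\infty}\frac1n\log R_L(n)=0.
\]
\item $\mu$ is orbit equivalent to a profinite action of a finitely generated group.
\item For every positive sequence $(a_n)$ with $a_n/n\to\infty$, the current $\mu$ is orbit equivalent to a support-uniquely ergodic current on $F_N$ whose support $L$ is minimal, genuinely branching, and satisfies $R_L(n)=o(a_n)$.
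\end{enumerate}
\end{mainthm}

The proof occupies Sections~\ref{sec:profinite} and~\ref{sec:slow}. The class in~(2) is far from amenable. It contains, for instance, the action of $\SL_3(\Z)$ on $\SL_3(\Z_p)$.

Together these theorems describe the growth types that orbit equivalence can detect.

\begin{mainthm}[Growth types of incompressible currents]\label{main:spectrum}
Let $N\ge2$ and let $f:\N\to[1,\infty)$ be nondecreasing. If $f\simeq R_{\supp(\mu)}$ for an incompressible current $\mu$ on $F_N$, then
\[
 \boxed{\ f\simeq1,\qquad\text{or}\qquad f\simeq n,\qquad\text{or}\qquad 2^n\gle f\gle2^{2^n}.\ }
\]
Conversely, suppose that one of these alternatives holds and, in the third case, that $\frac1n\log f(n)$ is eventually monotone. Then $f\simeq R_{\supp(\mu)}$ for an incompressible, support-uniquely ergodic current $\mu$ on $F_N$ with genuinely branching support.
\end{mainthm}

A single number can be extracted from the growth type. For an ergodic measure-preserving equivalence relation $\calR$, define the \emph{complexity exponent}
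\begin{equation}\label{eq:kappa}
 \kappa(\calR):=\inf_L\ \limsup_{n\to\infty}\frac{\log\log\bigl(2+R_L(n)\bigr)}{\log n}.
\end{equation}
Here $L$ ranges over the laminations on free groups of finite rank that carry an ergodic current orbit equivalent to $\calR$, and $\inf\varnothing=\infty$. Invariance is built into the definition. The point is that $\kappa$ can be computed.

\begin{mainthm}[The complexity exponent]\label{main:exponent}
The range of $\kappa$ is exactly $\{0\}\cup[1,\infty]$. Moreover:
\begin{enumerate}[(1)]
\item On every non-elementary torsion-free hyperbolic group, in particular on every closed hyperbolic surface group, each value is attained by a support-uniquely ergodic current with genuinely branching support.
\item For every $N\ge2$, each value is attained by a free, minimal, uniquely ergodic action of $F_N$ on a Cantor set.
\item Let $\calA$ be an infinite finitely generated unital $\FF_2$-algebra of subexponential growth without zero divisors. For the action of $\EL_3(\calA)$ on the Pontryagin dual of $\calA^3$, with Haar measure,
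\[
 \kappa=\operatorname{GKdim}\calA.
\]
For example, $\kappa=d$ when $\calA=\FF_2[t_1,\dots,t_d]$.
\end{enumerate}
\end{mainthm}

Theorems~\ref{main:spectrum} and~\ref{main:exponent} are deduced in Section~\ref{sec:spectrum}.

The difficulty in Theorem~\ref{main:rigid} is that a measurable orbit map resembles a local rule only off a set of small measure. A long path will usually meet this set, so the locality argument that handles changes of marking breaks down. We instead reconstruct the radius-$n$ pattern one layer at a time, and repair the errors after each layer by a majority vote among nearby points of the orbit. A spectral gap makes the vote effective, and the error probability stays small for all $n$. Restoring a noisy signal by repeated majorities is von Neumann's idea~\cite{vN56}; for its combination with expanders see Pippenger~\cite{Pip85}.

For Theorem~\ref{main:collapse}, subexponential complexity supplies finite partitions that root changes nearly permute. We straighten them into the levels of a rooted tree. We then lengthen each level by a long segment of small measure, along which new patterns can appear only slowly.

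The exponential growth rate of $R_L$ is a symbolic form of the geometric entropy of Ghys, Langevin and Walczak~\cite{GLW88}. Counting names at other scales gives the conjugacy invariants of Katok--Thouvenot~\cite{KT97} and Ferenczi~\cite{Fer97}. The closest predecessor of Theorem~\ref{main:collapse} is due to Cecchi Bernales and Donoso~\cite{CD}, who found subshifts of arbitrarily low superlinear complexity in every strong orbit equivalence class of minimal Cantor $\Z$-systems; for Kakutani equivalence see~\cite{CJKS}. Gaboriau and Popa~\cite{GP05} first produced uncountably many orbit inequivalent actions of $F_N$, and Ioana gave explicit families~\cite{Ioa09,Ioa16}, the second of them by means of spectral gap. What Theorem~\ref{main:exponent} adds is an invariant defined by counting patterns, together with its exact range. By Popa--Vaes~\cite{PV14}, for free ergodic probability-preserving actions of $F_N$ it is also an invariant of the group measure space factor.

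Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:coding} converts symbolic systems into branching laminations. Sections~\ref{sec:lower} and~\ref{sec:examples} treat rigidity, Sections~\ref{sec:profinite} and~\ref{sec:slow} treat collapse, and Section~\ref{sec:spectrum} combines the two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laminations, currents and round complexity}

\begin{conv}[Free-group notation]
Let $F$ be a free group of finite rank at least $2$ with a fixed basis. Hulls are taken in its Cayley tree, and $B(n)$ is the ball of radius $n$ about $1$. A \emph{lamination} is a nonempty closed $F$-invariant subset of $\calH(\partial F)$. It \emph{carries} a current if it contains its support. A nonzero current is \emph{ergodic} if every invariant Borel set is null or conull.
\end{conv}

The \emph{transversal} of a lamination $L$ is the compact space of rooted trees
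\[
 K_L:=\{\Hull(S):S\in L,\ 1\in\Hull(S)\}.
\]
A \emph{root change} replaces $T$ by $g^{-1}T$, where $g$ is a vertex of $T$. Two trees in $K_L$ differ by a root change exactly when their boundaries lie in one $F$-orbit. Every nonempty compact set of infinite subtrees that contain $1$, have no vertex of degree one, and are permuted by root changes is the transversal of a unique lamination. Restriction identifies the currents carried by $L$ with the finite measures on $K_L$ invariant under root changes. See~\cite[Propositions~4.16 and~5.3]{KN13} and~\cite[Sections~2.3 and~6]{Kap26}.

\begin{defn}[Round complexity]
Following~\cite[Sections~8--9]{Kap26}, put
\[
 R_L(n):=\#\{T\cap B(n):T\in K_L\}.
\]
\end{defn}

\begin{lem}\label{lem:trivial-bounds}
Every lamination satisfies $R_L\gle2^{2^n}$. If $K_L$ is infinite, then $R_L(n)\ge n$ for all $n$.
\end{lem}

\begin{proof}
A pattern is determined by a set of vertices of $B(n)$, which gives the first bound. If $R_L(n+1)=R_L(n)$, then the radius-$n$ pattern at a vertex determines those at its neighbors, and hence the whole tree. So $R_L$ is strictly increasing when $K_L$ is infinite.
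\end{proof}

\subsection{Measured equivalence relations}

A \emph{measured relation} is a countable Borel equivalence relation on a standard Borel space with a nonzero ergodic invariant $\sigma$-finite measure. Ergodic currents and ergodic measure-preserving actions are regarded as measured relations through their orbits. Invariant null sets are discarded without comment.

\begin{defn}[Orbit equivalence and orbit maps]\label{def:oe}
\begin{enumerate}[(1)]
\item Two measured relations are \emph{orbit equivalent} if their restrictions to some sets of positive measure are isomorphic by a Borel bijection that multiplies the measure by a constant. This is often called stable orbit equivalence.
\item An \emph{orbit map} from a measured relation to a lamination $L'$ is a countable-to-one Borel map from a set of positive measure to $L'$ that sends equivalent points to the same orbit.
\end{enumerate}
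\end{defn}

An ergodic current carried by $L$ is orbit equivalent to the root-change relation on $K_L$, which has finite measure. By ergodicity, the existence of an orbit map to $L'$ depends only on the orbit equivalence class of the source.

Let $\calR$ be a measured relation on a nonatomic probability space $(X,\lambda)$. A \emph{partial map} is a Borel bijection between subsets of $X$ with graph in $\calR$. A sequence of sets $E_i$ is \emph{asymptotically invariant} if $\lambda(E_i\mathbin\triangle\phi E_i)\to0$ for every partial map $\phi:X\to X$; it is enough to check this on a generating family of such maps. The relation is \emph{strongly ergodic} if every such sequence satisfies $\lambda(E_i)(1-\lambda(E_i))\to0$. We use three standard facts.
\begin{enumerate}
\item[(E1)] Two sets of equal measure are related by a partial map. Hence every partial map extends to one defined on all of $X$; see~\cite[Section~7]{KM04}.
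\item[(E2)] If $\calR$ is generated by finitely many partial maps, then its restriction to a set of positive measure is generated by countably many partial maps whose domains have finite total measure. This follows from the induction formula for cost~\cite{Gab00}, \cite[Section~21]{KM04}.
\item[(E3)] If $\calR$ is not strongly ergodic, it has an asymptotically invariant sequence of sets of measure $1/2$~\cite{JS87}.
\end{enumerate}

\subsection{Symbolic systems}

\begin{defn}[Symbolic systems]
A \emph{symbolic system} is an action of a finitely generated group $\Gamma$, with a fixed word length, on a nonempty compact metrizable space $X$, together with a finite clopen partition $\calQ_0$ whose translates separate points. Put
\[
 \calQ_n:=\bigvee_{|g|\le n}g\calQ_0,\qquad p_X(n):=\#\calQ_n,
\]
where only nonempty atoms are counted.
\end{defn}

This is the same as a subshift over $\Gamma$ with a finite alphabet. We write $\calQ_n(x)$ for the atom containing $x$, and generally identify finite partitions with finite-valued functions.

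\section{Encoding a symbolic system by branching trees}\label{sec:coding}

The following is a variant of the tree coding in~\cite[Section~3]{Kap26}. It lands directly in any $F_N$ and controls the complexity.

\begin{prop}[Tree coding]\label{prop:coding}
Let $X$ be a symbolic system over a free group $\Gamma$ of rank $r\ge2$, and let $N\ge2$. There are a lamination $L$ on $F_N$ with Cantor leaves and a homeomorphism $x\mapsto T_x$ from $X$ onto a clopen subset of $K_L$ meeting every root-change class, such that:
\begin{enumerate}[(1)]
\item $T_x$ and $T_y$ differ by a root change if and only if $y\in\Gamma x$. If $\Gamma$ acts freely, all leaves of $L$ have trivial stabilizer.
\item The currents carried by $L$ correspond linearly and bijectively to the finite invariant measures on $X$. If $X$ is minimal, so is $L$.
\item $R_L(n)\le C\,p_X(n+1)$ for some constant $C$.
\end{enumerate}
\end{prop}

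\begin{proof}
Let $s_0,\dots,s_{r-1}$ be the basis of $\Gamma$, and number the atoms of $\calQ_0$ by $1,\dots,m$. Given $x\in X$, assign a \emph{height} to each edge $w\to ws_i$ of the Cayley tree of $\Gamma$: it is $0$ if $i=0$, and $(i-1)m+\calQ_0(w^{-1}x)$ if $i\ge1$.

Let $a,b$ be distinct basis elements of $F_N$. Replace each vertex $w$ by a \emph{spine}, a directed path $(w,0),(w,1),\dots,(w,\ell)$ of $a$-edges, where $\ell\ge1$ is the largest height of an edge at $w$. Replace an edge $w\to ws_i$ of height $h$ by a $b$-edge from $(w,h)$ to $(ws_i,h)$. Edges with different indices $i$ have different heights, so the resulting labelled tree is folded. It therefore embeds in the Cayley tree of $F_N$ with $(1,0)$ at the identity. Let $T_x$ be its image.

The tree $T_x$ has no vertex of degree one. Every ray passes through infinitely many spines, each meeting $2r\ge4$ edges labelled $b$. Hence $\partial T_x$ is a Cantor set.

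The vertices $(w,0)$ are exactly those with no incoming $a$-edge. From $T_x$ one therefore recovers the spines, the heights, and all the values $\calQ_0(w^{-1}x)$. So $x\mapsto T_x$ is injective, and it is continuous. Moving the root to $(w,0)$ gives $T_{w^{-1}x}$, while moving it to any other vertex gives no tree of the form $T_y$. This proves~(1).

Put $X_j=\{x:a^j\in T_x\}$. The set
\[
 K:=\bigsqcup_{0\le j<rm}\{a^{-j}T_x:x\in X_j\}
\]
is compact and invariant under root changes, so $K=K_L$ for a lamination $L$. Each piece is a clopen copy of the clopen set $X_j$. An invariant measure on $X=X_0$ thus extends uniquely to an invariant measure on $K$, and a dense orbit in $X$ gives a dense class in $K$. This proves~(2).

Finally, the ball of radius $n$ about $(1,j)$ meets only spines with $|w|\le n$. It is determined by $j$ and $\calQ_{n+1}(x)$, which gives~(3) with $C=rm$.
\end{proof}

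Any symbolic system may be viewed as one over a free group of rank at least $2$, with the same function $p_X$. In particular, a minimal uniquely ergodic symbolic system is orbit equivalent to a support-uniquely ergodic current on $F_N$ with minimal genuinely branching support satisfying~(3).

\section{A lower bound that survives orbit maps}\label{sec:lower}

\begin{defn}[Self-correcting systems]\label{def:self-correcting}
A symbolic system $X$ with an invariant probability measure $\lambda$ is \emph{self-correcting} if, for each $n$, all atoms of $\calQ_n$ have the same measure, and there are an integer $k\ge0$, a finite nonempty set $\Delta\subseteq\Gamma$, and a finite list $\Sigma$ of elements of $\Gamma$ such that:
\begin{enumerate}[(a)]
\item For all $n\ge0$ and $\sigma\in\Sigma$, the atom $\calQ_n(x)$ is determined by $\calQ_{n+k}(\sigma x)$.
\item For all $n\ge0$, the atom $\calQ_{n+k+1}(x)$ is determined by $\bigl(\calQ_n(gx)\bigr)_{g\in\Delta}$.
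\item The norm $\rho$ of the operator $Mu=|\Sigma|^{-1}\sum_{\sigma\in\Sigma}u\circ\sigma$ on the mean-zero functions in $L^2(\lambda)$ satisfies $32|\Delta|\rho^2\le1$.
\end{enumerate}
\end{defn}

Condition~(c) implies that $\lambda$ is ergodic.

\begin{thm}[Lower bound]\label{thm:lower}
If a self-correcting system $(X,\lambda)$ admits an orbit map to a lamination $L'$ on a free group $F'$, then $p_X\gle R_{L'}$.
\end{thm}

\begin{proof}
Precompose the orbit map with a Borel choice of a translate in its domain, and postcompose it with a Borel choice of root. We obtain a countable-to-one Borel map $\theta:X\to K_{L'}$, defined almost everywhere, that sends orbits into root-change classes. Choose Borel functions $c_g:X\to F'$ with
\begin{equation}\label{eq:cocycle}
 \theta(gx)=c_g(x)^{-1}\theta(x)\qquad(g\in\Gamma).
\end{equation}
By the Lusin--Novikov theorem there is a Borel function $\iota:X\to\{1,2,\dots\}$ such that $(\theta,\iota)$ is injective.

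Put $\delta=1/(4|\Delta|)$ and $W=\{g\sigma:g\in\Delta,\ \sigma\in\Sigma\}$. Choose $J$ with $\lambda(\iota\ge J)<\delta/4$ and let $\bar\iota=\min(\iota,J)$. Consider the finite partitions
\[
 \calP_t(x):=\bigl(\theta(x)\cap B(t),\ \bar\iota(x)\bigr),\qquad \#\calP_t\le J\,R_{L'}(t).
\]
They increase with $t$ and separate the points of $\{\iota<J\}$. Hence there are $m\ge1$ and a set $E$ with $\lambda(E)\le\delta/2$ such that the countably valued function
\[
 x\longmapsto\Bigl(\calQ_0(x),\ \bigl(c_g(x),\bar\iota(gx)\bigr)_{g\in W}\Bigr)
\]
agrees off $E$ with a $\calP_m$-measurable function. In particular there is an integer $c\ge1$ such that $|c_g(x)|\le c$ for $g\in W$ and $x\notin E$. By~\eqref{eq:cocycle},
\begin{equation}\label{eq:local}
 \text{for $t\ge m$ and $g\in W$, the atom $\calP_t(gx)$ is a function of $\calP_{t+c}(x)$ on $X\setminus E$.}
\end{equation}
The set $E$ does not depend on $t$.

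We show by induction that for every $n\ge0$ there is a $\calP_{m+cn}$-measurable function $u_n:X\to\calQ_n$ with
\begin{equation}\label{eq:guess}
 \lambda\{x:u_n(x)\ne\calQ_n(x)\}\le\delta.
\end{equation}
The choice of $m$ gives $u_0$. Suppose that $u_n$ is given.

Apply the rule in~(b) to the values $u_n(gx)$, $g\in\Delta$, extending the rule arbitrarily to tuples that do not occur. The result is a function $v(x)$ that equals $\calQ_{n+k+1}(x)$ outside a set $Z$ with
\[
 \lambda(Z)\le|\Delta|\delta=\tfrac14.
\]
For each $\sigma\in\Sigma$, apply the rule in~(a) to $v(\sigma x)$. This gives a vote for $\calQ_{n+1}(x)$, which is correct whenever $\sigma x\notin Z$. Let $v'(x)$ be the value with the most votes, with ties broken by a fixed order. If $v'(x)$ is wrong, then $M\mathbf 1_Z(x)\ge1/2$, and so $M\mathbf 1_Z(x)-\lambda(Z)\ge1/4$. Chebyshev's inequality and~(c) give
\[
 \lambda\{x:v'(x)\ne\calQ_{n+1}(x)\}\le16\rho^2\lambda(Z)\le16\rho^2|\Delta|\delta\le\frac\delta2 .
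\]
Now $v'(x)$ is a function of $\bigl(u_n(gx)\bigr)_{g\in W}$. By~\eqref{eq:local} it agrees off $E$ with a $\calP_{m+c(n+1)}$-measurable function $u_{n+1}$. Since $\lambda(E)\le\delta/2$, this function satisfies~\eqref{eq:guess}, and the induction is complete.

By~\eqref{eq:guess}, the atoms occurring as values of $u_n$ have total measure at least $3/4$. Each has measure $1/p_X(n)$. Therefore
\[
 \tfrac34\,p_X(n)\le\#\calP_{m+cn}\le J\,R_{L'}(m+cn).\qedhere
\]
\end{proof}

\section{Two families of self-correcting systems}\label{sec:examples}

\subsection{Free actions with prescribed complexity}\label{subsec:free}

We first put an admissible function into a convenient form.

\begin{lem}\label{lem:blocks}
If $f$ is admissible, there are integers $b_n\ge2$, $n\ge0$, with $b_{n+1}\le2b_n$ and
\[
 3^{n+1}\,2^{b_0+\dots+b_n}\simeq f(n).
\]
\end{lem}

\begin{proof}
Choose an integer $C$ with $\log_2f(n)\le2^{Cn}$ for $n\ge1$. Let $h(n)=\lfloor\log_2f(\lfloor n/C\rfloor)\rfloor$ for $n\ge C$, and $h(n)=0$ otherwise. Then $h$ is nondecreasing and $h(n)\le2^n$. Writing $H_n=b_0+\dots+b_n$, define
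\[
 b_0=2,\qquad b_{n+1}=\max\bigl\{2,\ \min\{2b_n,\ h(n+1)-H_n\}\bigr\}.
\]
Induction gives $H_n\le h(n)+2n+2$.

We also have $H_{2n}\ge h(n)$. Otherwise $H_{j+1}<h(j+1)$ for $n\le j<2n$. This forces $b_{j+1}=2b_j$ throughout that range, and then $H_{2n}\ge b_{2n}\ge2^{n+1}>h(n)$, a contradiction.

Thus $p(n)=3^{n+1}2^{H_n}$ satisfies $f(n)\le2p(2Cn)$ and
\[
 p(n)\le12^{n+1}f(n)\le12\cdot2^{4n}f(4n).
\]
The first relation in~\eqref{eq:admissible} now gives $p\gle f$.
\end{proof}

The spectral gap comes from the following theorem.

\begin{thm}[Bourgain--Varj\'u~\cite{BV12}]\label{thm:BV}
Let a finite symmetric set $S\subseteq\SL_d(\Z)$ generate a Zariski dense subgroup of $\SL_d$. Then the Cayley graphs, with respect to $S$, of the reductions of this subgroup modulo $q$ form a family of expanders as $q$ ranges over the positive integers.
\end{thm}

\begin{prop}\label{prop:free}
Let $f$ be admissible and $r\ge8$. There is a free, minimal, uniquely ergodic, self-correcting symbolic system $X$ over $F_r$ with $p_X\simeq f$.
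\end{prop}

\begin{proof}
Take $r$ nontrivial unipotent matrices in $\SL_2(\Z)$ with distinct fixed points on the projective line, the first upper triangular and the second lower triangular. By ping-pong, suitable powers $\sigma_1,\sigma_2,t_1,\dots,t_{r-2}$ are congruent to the identity modulo $6$ and form a basis of a free group $F_r$.

Let $X$ be the closure of $\langle\sigma_1,\sigma_2\rangle$ in $\SL_2(\Z_2)\times\SL_2(\Z_3)$, with Haar measure $\lambda$. It is a closed subgroup of the product of a pro-$2$ group and a pro-$3$ group, so it is the product $X=G_2\times G_3$ of its projections. Both factors are infinite. The group $G_3$ is open in $\SL_2(\Z_3)$, because its Lie algebra contains both root subalgebras. After replacing the $t_i$ by further powers, we may assume that $t_i\in G_3$.

For $p=2,3$ choose a descending chain of open subgroups of $G_p$ with successive indices $p$ and trivial intersection. This identifies $G_p$ with the space of sequences on $p$ symbols, so that left cosets are cylinders and Haar measure is uniform. Left translations permute the cylinders of each length. With $b_n$ as in Lemma~\ref{lem:blocks}, write a point of $X$ as
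\[
 (x,y)=\bigl((x_n)_{n\ge0},(y_n)_{n\ge0}\bigr),\qquad x_n\in\FF_2^{\,b_n},\quad y_n\in\{0,1,2\},
\]
where the $x_n$ are consecutive blocks of binary digits.

Since $3\cdot2^{b_{n+1}}\le2^{3b_n}$, there are injections
\[
 (e_n^1,e_n^2,e_n^3):\FF_2^{\,b_{n+1}}\times\{0,1,2\}\longrightarrow\bigl(\FF_2^{\,b_n}\bigr)^3.
\]
For $j\in\{1,2,3\}$ and $\epsilon\in\{0,1\}$ consider the operation
\[
 x_n\longmapsto x_n+e_n^j(x_{n+1},y_{n+1})\qquad\text{for all }n\equiv\epsilon\pmod2,
\]
which leaves the other blocks unchanged. For fixed $y$ it is a measure-preserving involution of $G_2$. Denote these six operations by $x\mapsto\tau_i(x,y)$, $1\le i\le6$, and put $\tau_i(x,y)=x$ for $i>6$. Let $\sigma_1,\sigma_2$ act on $X$ by left translation, and let
\[
 t_i(x,y):=\bigl(\tau_i(x,y),\ t_iy\bigr).
\]
This defines an action of $F_r$ by homeomorphisms preserving $\lambda$. It is free, because it is free on the factor $G_3$. It is minimal and uniquely ergodic, because it contains a dense group of translations.

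Let $\mathcal F_n$ be the partition by $(x_0,y_0,\dots,x_n,y_n)$. For $z\in X$ and $|g|\le1$, the atom $\mathcal F_n(gz)$ is determined by $\mathcal F_{n+1}(z)$. Conversely, comparing the block $x_n$ at $z$ and at $t_1z,\dots,t_6z$ reveals the three values $e_n^j(x_{n+1},y_{n+1})$. So the atoms $\mathcal F_n(gz)$ with $|g|\le1$ determine $\mathcal F_{n+1}(z)$. Taking $\calQ_0=\mathcal F_0$, we get $\calQ_n=\mathcal F_n$ for every $n$. Thus $X$ is a symbolic system, the atoms of $\calQ_n$ have equal measure, and $p_X\simeq f$.

Finally, apply Theorem~\ref{thm:BV} with $q=6^j$, together with the discrete Cheeger inequality. The averaging operator of $S=\{1,\sigma_1^{\pm1},\sigma_2^{\pm1}\}$ has norm less than $1$ on the mean-zero functions in $L^2(\lambda)$. Definition~\ref{def:self-correcting} now holds with $k=0$, with $\Delta=\{1,t_1,\dots,t_6\}$, and with $\Sigma$ the list of all words in $S$ of a sufficiently large fixed length. Indeed, these words are translations and so permute the atoms of every $\calQ_n$.
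\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:rigid}]
Apply Proposition~\ref{prop:coding} to the system $X$ of Proposition~\ref{prop:free}. We obtain a minimal lamination $L$ satisfying~(a) and carrying a unique nonzero current $\mu$ up to scale. This current is orbit equivalent to $(X,\lambda)$, so Theorem~\ref{thm:lower} gives~(c). Taking $L'=L$ gives $f\gle R_L$, and Proposition~\ref{prop:coding}(3) gives $R_L\gle f$.
\end{proof}

\subsection{Algebraic actions}

Let $\calA$ be as in Theorem~\ref{main:exponent}(3), and let $\calA_n$ be the span of the products of at most $n$ of its generators. Recall that
\[
 \operatorname{GKdim}\calA=\limsup_{n\to\infty}\frac{\log\dim\calA_n}{\log n}.
\]
The group $\Gamma=\EL_3(\calA)$ is generated by the elementary matrices $e_{ij}(a)$, where $a$ is $1$ or a generator of $\calA$. It acts on $X=\operatorname{Hom}(\calA^3,\FF_2)$ by $(gx)(v)=x(g^{-1}v)$. Let $\calQ_0(x)$ be the restriction of $x$ to $\calA_0^3$.

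\begin{prop}\label{prop:algebraic}
With Haar measure, $X$ is a self-correcting symbolic system, and $p_X(n)=2^{3\dim\calA_n}$.
\end{prop}

\begin{proof}
Write $\mathbf e_1,\mathbf e_2,\mathbf e_3$ for the standard basis. The matrices $e_{ij}(a)$ are involutions, so
\begin{equation}\label{eq:elementary}
 x(av\,\mathbf e_i)=\bigl(e_{ij}(a)x\bigr)(v\,\mathbf e_j)+x(v\,\mathbf e_j)\qquad(a,v\in\calA).
\end{equation}
The generators of $\Gamma$ map $\calA_n^3$ into $\calA_{n+1}^3$. With~\eqref{eq:elementary}, this shows by induction that $\calQ_n(x)$ is the restriction of $x$ to $\calA_n^3$. This gives the formula for $p_X$ and the equality of the measures of the atoms.

The group $\EL_3$ over any finitely generated unital ring has property~(T), by Ershov and Jaikin-Zapirain~\cite{EJ10}. The mean-zero part of $L^2(X)$ is $\ell^2(\calA^3\setminus\{0\})$. It has no nonzero invariant vector, since $\calA$ is an infinite domain and so all orbits on $\calA^3\setminus\{0\}$ are infinite. Hence the averaging operator of the generators and the identity has some norm $\rho_0<1$ on this space.

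Let $\Sigma$ be the list of words of length $k$ in these elements. Then condition~(a) holds, and $\rho\le\rho_0^k$. Let $\Delta$ consist of $1$ and the $e_{ij}(a)$ with $a$ in a basis of $\calA_{k+1}$. Condition~(b) follows from~\eqref{eq:elementary}. Since $|\Delta|\le1+6\dim\calA_{k+1}$ grows subexponentially, condition~(c) holds for large $k$.
\end{proof}

\section{Subexponential complexity and profinite actions}\label{sec:profinite}

\begin{conv}[Setup]\label{conv:stable}
In this section $\calR$ is a measured relation on a nonatomic probability space $(X,\lambda)$, generated by finitely many partial maps. By~(E1) it is the orbit relation of a group $\Gamma$ with a finite symmetric generating set $\Theta$. Null atoms of partitions are ignored.

For sequences of finite-valued functions $u_k,v_k$ on a Borel set, write $u_k\leadsto v_k$ if there are maps $\pi_k$ such that $v_k=\pi_k\circ u_k$ outside a set of measure tending to $0$. This relation is transitive and is preserved by precomposition with partial maps.
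\end{conv}

\subsection{Stable sequences of partitions}

\begin{defn}[Stable sequences]
A sequence $(\calP_k)$ of finite partitions of $X$ is \emph{stable} if:
\begin{enumerate}
\item[(S1)] $\calP_k\leadsto\mathbf 1_E$ for every Borel set $E$;
\item[(S2)] $\calP_k\leadsto\calP_k\circ\phi$ on the domain of $\phi$, for every partial map $\phi$.
\end{enumerate}
\end{defn}

Given~(S1), it suffices to check~(S2) on a symmetric generating family. Indeed, off a set of arbitrarily small measure, any partial map is a finite union of restrictions of words in the generators.

\begin{lem}\label{lem:entropy}
Suppose that $L$ carries a nonatomic ergodic current and $\liminf\frac1n\log R_L(n)=0$. Then the root-change relation on $K_L$, with the normalized measure, has a stable sequence.
\end{lem}

\begin{proof}
The partitions $\calP_n(T)=T\cap B(n)$ increase and separate points, so they satisfy~(S1). Their Shannon entropies satisfy $H(\calP_n)\le\log R_L(n)$. Hence
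\[
 H(\calP_{n+1}\mid\calP_n)=H(\calP_{n+1})-H(\calP_n)\longrightarrow0
\]
along a subsequence. A probability vector $(p_i)$ has entropy at least $-\log\max p_i\ge1-\max p_i$. Predicting the most likely atom therefore gives $\calP_n\leadsto\calP_{n+1}$ along this subsequence. Since $\calP_{n+1}$ determines the radius-$n$ patterns at the neighbors of the root, (S2) follows.
\end{proof}

\begin{lem}[Equalizing the atoms]\label{lem:equal}
If $\calR$ has a stable sequence, then it has a stable sequence $(\calP_k)$ such that $\lambda(\calP_k(x))/\eta_k\to1$ in measure, for some numbers $\eta_k>0$.
\end{lem}

\begin{proof}
Start with any stable sequence and put $\ell_k(x)=\log\lambda(\calP_k(x))$. Fix $\phi\in\Theta$, and let $\delta_k\to0$ be positive bounds for the measures of the exceptional sets in~(S2). Outside a set of measure $\delta_k+\sqrt{\delta_k}$, the point $x$ is not exceptional and at most a proportion $\sqrt{\delta_k}$ of its atom is exceptional. The rest of that atom is mapped by $\phi$ into $\calP_k(\phi x)$, so
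\[
 \ell_k(\phi x)\ge\ell_k(x)+\log\bigl(1-\sqrt{\delta_k}\bigr).
\]
Applying this also to $\phi^{-1}$ shows that $\ell_k\circ\phi-\ell_k\to0$ in measure.

Choose $\gamma_k\to0$ so slowly that $(\ell_k\circ\phi-\ell_k)/\gamma_k\to0$ in measure for all $\phi\in\Theta$. Round $\ell_k$ down to a grid $t+\gamma_k\Z$. Two numbers at distance $s$ are rounded differently for a proportion $\min\{1,s/\gamma_k\}$ of the offsets $t$. Choosing good offsets and exponentiating, we get $\calP_k$-measurable functions $e_k$ with
\begin{equation}\label{eq:rounded}
 e_k(x)\le\lambda(\calP_k(x))\le \exp(\gamma_k)\,e_k(x),\qquad
 \lambda\{e_k\circ\phi\ne e_k\}\to0\quad(\phi\in\Theta).
\end{equation}

Suppose that $\calR$ is strongly ergodic, and let $\eta_k$ be a median of $e_k$. The sets $\{e_k<\eta_k\}$ and $\{e_k>\eta_k\}$ are asymptotically invariant and have measure at most $1/2$. Their measures therefore tend to $0$, and we are done.

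Otherwise take sets $E_i$ as in~(E3). Every weak limit of $\mathbf 1_{E_i}$ is invariant and hence equals $1/2$. So the $E_i$ are asymptotically independent of any fixed finite partition. Choose $\eta_k\le\gamma_k\min e_k$, put $m_k(x)=\lfloor e_k(x)/\eta_k\rfloor$, and choose $j_k$ with $2^{j_k}\ge\max m_k/\gamma_k$. Using sets $E_i$ with rapidly increasing indices as binary digits, we obtain
\[
 \xi_k:X\longrightarrow\{0,\dots,2^{j_k}-1\}
\]
with two properties: its distribution on each atom of $\calP_k$ is uniform up to a factor $1\pm\gamma_k$, and $\lambda\{\xi_k\circ\phi\ne\xi_k\}\le\gamma_k$ for $\phi\in\Theta$.

Refine $\calP_k$ by the function $\zeta_k=\lfloor m_k\xi_k/2^{j_k}\rfloor$. This cuts the atom of $x$ into $m_k(x)$ parts, each of measure $\eta_k(1+O(\gamma_k))$. By~\eqref{eq:rounded}, $\lambda\{\zeta_k\circ\phi\ne\zeta_k\}\to0$ for $\phi\in\Theta$. So the refined sequence is again stable.
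\end{proof}

\subsection{Straightening to a rooted tree}

Let $\Omega=\prod_{k\ge1}D_k$ be a product of finite sets with the uniform measure. A \emph{cylinder of length $k$} prescribes the first $k$ coordinates. A \emph{prefix replacement} maps one such cylinder onto another and keeps the later coordinates. Prefix replacements generate the \emph{tail relation}. A map between subsets of $\Omega$ is \emph{isometric} if, for every $k$, two points agree in their first $k$ coordinates exactly when their images do. The isometries of $\Omega$ are the automorphisms of the rooted tree of cylinders.

\begin{prop}[Normal form]\label{prop:normal}
If $\calR$ has a stable sequence, then it is orbit equivalent to the relation on some infinite space $\Omega=\prod_kD_k$ generated by the tail relation and finitely many isometries of $\Omega$.
\end{prop}

\begin{proof}
Take $(\calP_j)$ and $(\eta_j)$ from Lemma~\ref{lem:equal}. Enumerate $\Gamma$ as $\phi_1,\phi_2,\dots$, and choose Borel sets $E_1,E_2,\dots$ that separate points.

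\smallskip\noindent\emph{Step 1: the coordinates.}
We construct decreasing sets
\[
 Y_k=\bigsqcup_{w\in D_1\times\dots\times D_k}\psi_w(A_k)
\]
of positive measure, where the $\psi_w$ are partial maps with a common domain $A_k$. Let $\omega_k(x)=w$ for $x\in\psi_w(A_k)$. Begin with $Y_0=A_0=X$ and the identity map.

Given stage $k$, define functions on $Y_k$ by
\[
 u_j(x)=\Bigl(\omega_k(x),\ \calP_j\bigl(\psi_{\omega_k(x)}^{-1}x\bigr)\Bigr).
\]
By~(S1) and~(S2), $\calP_j\leadsto u_j\leadsto\calP_j$ on $Y_k$ as $j\to\infty$.

Fix a small $\epsilon>0$. By~(S1) and Lemma~\ref{lem:equal}, for large $j$ all but a proportion $\epsilon$ of $A_k$ is covered by sets $P\cap A_k$, $P\in\calP_j$, with measure between $(1-\epsilon)\eta_j$ and $(1+\epsilon)\eta_j$. Index these sets by $D_{k+1}$ and shrink each to measure exactly $(1-\epsilon)\eta_j$. Let $A_{k+1}$ be one of the shrunken sets. By~(E1), choose a partial map $\chi_d$ from $A_{k+1}$ onto the set with index $d$, and put $\psi_{wd}=\psi_w\chi_d$.

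On $Y_{k+1}$ the functions $\omega_{k+1}$ and $u_j$ determine each other. Taking $\epsilon$ small and then $j$ large, we can thus arrange that $\lambda(Y_k\setminus Y_{k+1})<2^{-k-2}$ and that, for each $i\le k$, the following hold outside a set of measure $2^{-k}$:
\begin{enumerate}[(i)]
\item $\mathbf 1_{E_i}$ is a function of $\omega_{k+1}$ on $Y_{k+1}$;
\item $\omega_{k+1}\circ\phi_i$ is a function of $\omega_{k+1}$ on $Y_{k+1}\cap\phi_i^{-1}Y_{k+1}$.
\end{enumerate}

The set $Y=\bigcap_kY_k$ has measure at least $1/2$, and the $\omega_k$ define a map $\omega:Y\to\Omega$. By~(i) and the Borel--Cantelli lemma, $\omega$ is injective on a conull set. For words $w,w'$ of equal length, the partial map $\psi_{w'}\psi_w^{-1}$ preserves $Y$ and corresponds under $\omega$ to the prefix replacement from $w$ to $w'$. Hence $\omega$ sends $\lambda|_Y$ to a multiple of the uniform measure. We identify $Y$ with $\Omega$ and normalize $\lambda$ on it. The restriction $\calR|_\Omega$ contains the tail relation.

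\smallskip\noindent\emph{Step 2: partial maps are piecewise isometric.}
Let $\phi\in\Gamma$, and apply~(ii) and the Borel--Cantelli lemma to $\phi$ and $\phi^{-1}$. There are maps $\pi_k,\pi_k'$ such that, for almost every $x\in Y\cap\phi^{-1}Y$ and all $k\ge k_0(x)$,
\[
 \omega_k(\phi x)=\pi_k(\omega_k(x)),\qquad \omega_k(x)=\pi_k'(\omega_k(\phi x)).
\]
On each set where $k_0(x)$ and $\omega_{k_0(x)}(x)$ are constant, $\phi$ is isometric. Thus every partial map of $\calR|_\Omega$ is a countable union of isometric ones.

By~(E2), $\calR|_\Omega$ is therefore generated by isometric partial maps $h_j:Z_j\to\Omega$ with $\sum_j\lambda(Z_j)<\infty$. Every set of positive measure contains a compact set that lies in a cylinder and fills at least half of it. By exhaustion we may assume that each $Z_j$ is compact and lies in a cylinder $C_j$ with $\lambda(C_j)\le2\lambda(Z_j)$. After composing with a prefix replacement, we may also assume that $h_j(Z_j)\subseteq C_j$. These maps and the tail relation still generate $\calR|_\Omega$.

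\smallskip\noindent\emph{Step 3: finitely many isometries.}
We extend $h_j$ to an isometry of $C_j$. For each cylinder $C\subseteq C_j$ meeting $Z_j$, let $C'$ be the cylinder of the same length containing $h_j(C\cap Z_j)$. The map $h_j$ injects the children of $C$ that meet $Z_j$ into the children of $C'$. Complete this injection to a bijection, and use prefix replacements on the children that miss $Z_j$. Since $Z_j$ is closed, this defines an isometry of all of $C_j$, with graph in $\calR|_\Omega$.

Choose $J$ with $\sum_{j>J}\lambda(C_j)\le1$. Working in order of increasing length, we can choose pairwise disjoint cylinders $C_j^*$, $j>J$, with the same lengths as the $C_j$. Conjugate $h_j$ by the prefix replacement from $C_j$ to $C_j^*$. These conjugates combine to a single isometry of $\Omega$, equal to the identity elsewhere. Extend $h_1,\dots,h_J$ by the identity. The resulting $J+1$ isometries and the tail relation generate $\calR|_\Omega$.
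\end{proof}

\section{Models of nearly linear complexity}\label{sec:slow}

We now turn the normal form into a symbolic system, using the familiar Toeplitz coding of an odometer with one discontinuity. The Schreier graphs on the levels of the tree may be expanders, in which case a direct coding could create patterns far too quickly. We prevent this by adding new digits on which only the odometer acts.

\begin{prop}\label{prop:slow}
Let $\calR$ be the relation on an infinite space $\Omega=\prod_kD_k$ generated by the tail relation and isometries $g_1,\dots,g_s$. If $a_n/n\to\infty$, then $\calR$ is orbit equivalent to a minimal uniquely ergodic symbolic system $Z$ with $p_Z(n)=o(a_n)$.
\end{prop}

\begin{proof}
\emph{Step 1: the enlarged action.}
Grouping consecutive coordinates, we may make $d_k=\#D_k$ grow as fast as we wish. Put
\[
 w_k=\lfloor2^{-k}d_k\rfloor,\qquad m_k=d_k+2w_k+1,\qquad q_k=m_1\cdots m_k,\qquad q_0=1.
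\]
Choose the $d_k$ successively so that $1\le w_1<w_2<\cdots$ and
\begin{equation}\label{eq:scales}
 a_n\ge k\,2^{k+7}q_{k-1}\,n\qquad\text{whenever }2n\ge w_k.
\end{equation}
Note that $m_k\le2^{k+2}w_k$.

Identify $D_k$ with the complement of $I_k=\{-w_k,\dots,w_k\}$ in $\Z/m_k\Z$. Let $X=\prod_k\Z/m_k\Z$, with the uniform measure $\lambda$. Since $\sum_k\#I_k/m_k<\infty$, the subset $\Omega$ of $X$ has positive measure.

Let $T$ be the odometer on $X$. It adds $1$ to the first digit and carries whenever a digit passes from $-1$ to $0$. Extend $g_i$ to $X$ as follows. If $x\notin\Omega$ and $j$ is the first index with $x_j\in I_j$, apply to $(x_1,\dots,x_{j-1})$ the permutation induced by $g_i$, and keep the other digits. The extension is an isometry of $X$, and it changes only finitely many digits of any point outside $\Omega$.

Let $\Gamma=\langle T,g_1,\dots,g_s\rangle$. Off a countable set, the orbits of $T$ are the tail classes. So the orbit relation of $\Gamma$ is generated by the tail relation of $X$ and the maps $g_i|_\Omega$. Its restriction to $\Omega$ is $\calR$.

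\smallskip\noindent\emph{Step 2: the coding.}
For $x\ne0$ let $\nu(x)$ be the number of initial zero digits, and let $c(x)=\nu(x)\bmod2$. Let $\mathfrak B$ be the Boolean algebra generated by the $\Gamma$-translates of $\{c=1\}$, modulo null sets. Its Stone space $Z$, with the partition given by $c$, is a symbolic system.

Put $V_k=\{\nu\ge k\}$. If $x\in V_k\setminus V_{k+1}$, then $\nu$ equals $k$ at both $x$ and $T^{q_{k+1}}x$. If $x\in V_{k+1}$, then $\nu$ equals $k+1$ at one of these two points at least. By induction $V_k\in\mathfrak B$ for all $k$. Since $T$ permutes the cylinders of length $k$ cyclically, $\mathfrak B$ contains all cylinders. Thus $Z$, with the measure induced by $\lambda$, is measurably conjugate to $X$.

Every element of $\mathfrak B$ lies between two finite unions of cylinders whose measures are arbitrarily close. Indeed, this holds for $\{c=1\}$ and is preserved by isometries and Boolean operations. An invariant probability measure on $Z$ agrees with $\lambda$ on cylinders, and hence on $\mathfrak B$. Every nonzero element of $\mathfrak B$ contains a cylinder, so its translates cover $Z$. Therefore $Z$ is uniquely ergodic and minimal.

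\smallskip\noindent\emph{Step 3: counting patterns.}
Let $w_k\le2n<w_{k+1}$. We count the names $(c(gx))_{|g|\le n}$ of points $x$ outside the orbit of $0$.

If no $gx$ with $|g|\le n$ lies in $V_{k+1}$, then the name is determined by the first $k$ digits of $x$, because $\Gamma$ acts by isometries. There are at most $q_k$ such names.

Otherwise let $y\in V_{k+1}$ be one of the points $gx$. Follow any path of length at most $2n$ from $y$, and regard the digits from position $k+1$ on as a point of the odometer $\prod_{l>k}\Z/m_l\Z$. A step $T^{\pm1}$ changes this point by at most $1$. A step $g_i^{\pm1}$ does not change it while digit $k+1$ lies in $I_{k+1}$. Since $2n<w_{k+1}$, that digit never leaves $I_{k+1}$. So the total change is an integer $j$ with $|j|\le2n$.

If the path ends in $V_{k+1}$, then $j=0$, and the path ends at $y$. Thus $y$ is the only point $gx$ with $|g|\le n$ in $V_{k+1}$. The name of $x$ is therefore determined by $c(y)$ and the first $k+1$ digits of $x$.

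It remains to bound $|j|$ along a path of length at most $n$ from $y$ to $x$. Represent digit $k$ by $z\in\{0,\dots,m_k-1\}$, and follow the integer $u=z+m_kj$, which starts at $0$. A step $T^{\pm1}$ changes $u$ by at most $1$. A step $g_i^{\pm1}$ fixes $u$ if $u$ is within $w_k$ of $m_k\Z$, and otherwise keeps it in the same gap between these intervals. So the intervals are crossed in unit steps, and $(|j|-1)w_k\le n$.

Digit $k+1$ of $x$ therefore takes at most $2n/w_k+3$ values. Altogether,
\[
 p_Z(n)\le q_k+2q_k\Bigl(\frac{2n}{w_k}+3\Bigr)\le\frac{18\,nq_k}{w_k}\le2^{k+7}q_{k-1}\,n\le\frac{a_n}k,
\]
where the last inequality is~\eqref{eq:scales}. Since $k\to\infty$ with $n$, we have $p_Z(n)=o(a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:collapse}]
Assume~(1). Lemma~\ref{lem:entropy} and Proposition~\ref{prop:normal} put $\mu$ in normal form. The tail relation is generated almost everywhere by an odometer, which is a level-transitive isometry. This gives~(2).

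Assume~(2). The levels of the tree form a stable sequence, so Proposition~\ref{prop:normal} again applies. Use Proposition~\ref{prop:slow} with the sequence $(a_{n-1})$, and then Proposition~\ref{prop:coding}. The resulting lamination satisfies $R_L(n)\le Cp_Z(n+1)=o(a_n)$, which gives~(3).

Finally, (3) with $a_n=n^2$ implies~(1).
\end{proof}

\section{Growth types and the complexity exponent}\label{sec:spectrum}

\begin{proof}[Proof of Theorem~\ref{main:spectrum}]
Let $\mu$ be incompressible, with support $L$. By Lemma~\ref{lem:trivial-bounds}, $R_L\gle2^{2^n}$. If $\mu$ has an atom, then its finite measure on $K_L$ is uniform on a single class. Hence $K_L$ is finite and $R_L\simeq1$.

Suppose that $\mu$ is nonatomic and that $2^n\gle R_L$ fails. Then $R_L(n)\ge n$ and $\liminf\frac1n\log R_L(n)=0$. By Theorem~\ref{main:collapse} and incompressibility, $R_L\gle(a_n)$ for every nondecreasing positive sequence with $a_n/n\to\infty$. If $R_L(n)/n$ were unbounded, we could choose $n_1<n_2<\cdots$ with $R_L(n_j)\ge j^2n_j$ and put
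\[
 a_n=n\cdot\min\{j:n\le n_j^2\}.
\]
For any fixed $C$ and large $j$ we would have $Ca_{Cn_j}\le C^2jn_j<R_L(n_j)$, a contradiction. Thus $R_L\simeq n$.

For the converse, the Dirac current at $\partial F_N$ realizes $f\simeq1$. For $f\simeq n$, apply Proposition~\ref{prop:coding} to a Sturmian subshift, with a second generator acting trivially. The resulting current has complexity $O(n)$. Every current orbit equivalent to it is nonatomic, so Lemma~\ref{lem:trivial-bounds} shows that it is incompressible.

Now let $2^n\gle f\gle2^{2^n}$, so that $\log_2f(n)\ge cn$ for some $c>0$ and all large $n$. If $\frac1n\log f(n)$ is eventually nonincreasing, then $f\simeq2^n$. If it is eventually nondecreasing, then for an integer $C\ge1+1/c$ and large $n$,
\[
 \log_2f(Cn)\ge C\log_2f(n)\ge\log_2f(n)+n.
\]
In both cases $f$ is admissible, and Theorem~\ref{main:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:exponent}]
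Suppose that $\kappa(\calR)<1$. Then $\calR$ is orbit equivalent to a current carried by a lamination of subexponential complexity. If this current has an atom, its support has bounded complexity. Otherwise Theorem~\ref{main:collapse} gives a model of complexity $o(n^2)$. Either way $\kappa(\calR)=0$.

The Sturmian example has $\kappa=0$. For an incompressible current the infimum in~\eqref{eq:kappa} is attained at its own support. So Theorem~\ref{main:rigid} with $f(n)=2^{n^\alpha}$ gives $\kappa=\alpha$ for each real $\alpha\ge1$, and $f(n)=2^{2^n}$ gives $\kappa=\infty$. This determines the range.

For~(1), a non-elementary torsion-free hyperbolic group $G$ contains a malnormal quasiconvex subgroup $H\cong F_2$~\cite[Theorem~1.11]{KiLi24}. By~\cite[Proposition~5.3 and Corollary~5.4]{Kap26}, induction from $H$ to $G$ preserves support-unique ergodicity and Cantor leaves, and it replaces a support $L$ by the disjoint union of the $gL$, $gH\in G/H$. The $G$-orbit relation restricted to $L$ is thus the $H$-orbit relation. So induction preserves the orbit equivalence class, and hence $\kappa$.

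For~(2), the action of $F_N$ on its profinite completion has $\kappa=0$, by Propositions~\ref{prop:normal}, \ref{prop:slow} and~\ref{prop:coding}. For the other values, take a finite-index subgroup of $F_N$ of rank $r\ge8$, and induce to $F_N$ the system of Proposition~\ref{prop:free}. The induced action is free, minimal, uniquely ergodic, and orbit equivalent to the original system.

For~(3), Proposition~\ref{prop:algebraic} and Theorem~\ref{thm:lower} show that $2^{3\dim\calA_n}\gle R_L$ for every $L$ in~\eqref{eq:kappa}. Proposition~\ref{prop:coding} supplies an $L$ for which the reverse relation holds. Taking logarithms twice gives $\kappa=\operatorname{GKdim}\calA$.
\end{proof}

\begin{rem}[Limits of the results]
We have not decided whether a function with $2^n\gle f\gle2^{2^n}$ that is not admissible can be the complexity of an incompressible current. Such a function has long stretches of subexponential increase. Also, orbit equivalence concerns orbits only. The models in Theorem~\ref{main:collapse}(3) have leaves with nontrivial stabilizers, and we do not claim that they can be chosen free when the original current is.
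\end{rem}

\end{document}
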